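\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\A{\mathbb A}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cW{\mathcal W}
\def\sH{\mathscr H}
\def\fm{\mathfrak m}
\def\fa{\mathfrak a}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}

\title{Self-similar links of singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

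\begin{abstract}
Fantini, Favre and Ruggiero proved that a normal surface singularity with a self-similar non-archimedean link is sandwiched. We find the optimal bound that replaces this statement in any dimension $d$. In characteristic zero, a self-similar link embeds, away from a hypersurface, in the link of a subvariety of dimension at most $d-2$ of a smooth variety, and $d-2$ cannot be lowered for any $d$. In every characteristic and every dimension $d\ge3$ we construct normal hypersurface singularities that reappear after one point blowup and are not sandwiched.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an algebraic variety of dimension $d\ge2$ over an algebraically closed field $k$, and let $0$ be a closed point at which $X$ is normal. The singularity need not be isolated. Its \emph{non-archimedean link} $\NL(X,0)$ is the space of semi-valuations of $\widehat{\cO_{X,0}}$ centered at the maximal ideal, taken up to scaling. More generally, a closed subset $Z$ of a variety $Y$ has a link $\NL(Y,Z)$, which plays the role of the boundary of a tubular neighborhood of $Z$. These spaces carry sheaves of analytic functions, studied by Fantini \cite{Fan}.

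The singularity $(X,0)$ is \emph{sandwiched} if it is formally isomorphic to a point of a normal variety having a proper birational morphism to a smooth one. Surface singularities of this kind were introduced by Spivakovsky \cite{Spi}. Fantini, Favre and Ruggiero characterized them by the self-similarity of their links. The following conditions, for which we keep the labels of \cite{FFR}, make sense in any dimension. A \emph{hypersurface} of $\NL(X,0)$ is the zero locus of a nonzero element of the maximal ideal of $\widehat{\cO_{X,0}}$; when $d=2$ it is a finite set of points of type~1.

\begin{enumerate}
\item[(i)] $(X,0)$ is sandwiched.
\item[(iii)] For some hypersurface $T$, the space $\NL(X,0)\setminus T$ is isomorphic to an open subspace of $\NL(\A^d_k,0)$.
\item[(iv)] For some hypersurface $T$, every nonempty open subset of $\NL(X,0)$ contains an open copy of $\NL(X,0)\setminus T$.
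\item[(vi)] $(X,0)$ has a \emph{Kato datum}: a proper birational morphism $\pi\colon X'\to X$ that is not an isomorphism above $0$, a point $p\in\pi^{-1}(0)$, and an isomorphism $\widehat{\cO_{X',p}}\cong\widehat{\cO_{X,0}}$.
\item[($\dagger$)] The link is \emph{self-similar}: for some hypersurface $T$, the space $\NL(X,0)\setminus T$ is isomorphic to an open subspace of $\NL(X,0)$ that is not dense.
\end{enumerate}

For $d=2$ these conditions are all equivalent \cite[Theorem A and \S6]{FFR}. The proof goes through the combinatorics of weighted dual graphs and formal plumbing. Over the complex numbers, Ruggiero \cite{Rug} recently showed that the existence of a non-invertible germ of topological degree one is another equivalent condition. He also gave a second proof of (vi)$\implies$(i), based on Kato surfaces and on the valuative dynamics of \cite{GR}. Both approaches are specific to surfaces, and we know of no earlier version of the theorem in higher dimension.

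To state ours, we measure how far a link is from satisfying (iii). The \emph{sandwich dimension} $s(X,0)$ is the least dimension of a closed subset $Z$ of a smooth $d$-dimensional variety $Y$ such that, for some hypersurface $T$, the space $\NL(X,0)\setminus T$ embeds meromorphically in $\NL(Y,Z)$; see Definition~\ref{def:s}. A resolution of singularities shows that $s(X,0)\le d-1$. Equality holds, for instance, for a cone over a variety that is not ruled (Remark~\ref{rmk:ruled}).

\begin{letthm}\label{thmA}
Let $(X,0)$ be a normal singularity of dimension $d\ge2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have
\[
\mathrm{(i)}\implies s(X,0)=0\iff\mathrm{(iii)}\iff\mathrm{(iv)}\implies(\dagger)\impliedby\mathrm{(vi)}.
\]
\item Assume that a neighborhood of $0$ admits a resolution of singularities. If $\NL(X,0)$ is self-similar, then
\[
s(X,0)\le d-2.
\]
\end{enumerate}
\end{letthm}

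Resolutions exist in characteristic zero \cite{Hir} and when $d\le3$ \cite{CP}. For $d=2$, Theorem~\ref{thmA} gives back the equivalence of ($\dagger$), (iii) and (iv), with a short proof that uses no dual graphs. One would then like to replace $d-2$ by $0$, so that the theorem of Fantini, Favre and Ruggiero would hold unchanged in all dimensions. This is impossible, and in fact the bound is optimal for every $d$.

\begin{letthm}\label{thmB}
For every $k$ and every $d\ge3$ there is a normal hypersurface singularity $(X,0)$ of dimension $d$, singular along a smooth curve, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the blowup of $0$ gives a Kato datum, so that $\NL(X,0)$ is self-similar;
\item $(X,0)$ is not sandwiched;
\item if $k$ has characteristic zero, then $s(X,0)=d-2$; in particular \textup{(iii)} and \textup{(iv)} fail.
\end{enumerate}
\end{letthm}

Thus, in any characteristic, two is the only dimension $d\geq 2$ in which Kato data force normal singularities to be sandwiched. In dimension three there are very concrete examples. In characteristic zero the threefold
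\[
y^2z=x^3+t^Nxz^2+z^3
\]
has a Kato datum at the origin for every $N\ge1$, and it is sandwiched there exactly when $N\le4$ (Proposition~\ref{prop:cubic}).

A Kato datum determines an endomorphism of $\widehat{\cO_{X,0}}$. In our examples $\pi^{-1}(0)$ is a Cartier divisor, as is required in \cite[\S8.1]{FFR}, and the differential of the endomorphism is not nilpotent. Examples with these two properties cannot be isolated.

\begin{letthm}\label{thmC}
Let $(X,0)$ be an isolated normal singularity in characteristic zero. Suppose that it has a Kato datum for which $\pi^{-1}(0)$ is a Cartier divisor and whose differential is not nilpotent. Then $s(X,0)=0$.
\end{letthm}

Two questions are not settled here when $d\ge3$. We do not know whether every \emph{isolated} singularity with a self-similar link has $s(X,0)=0$, nor whether (iii) implies (i).

Let us describe the proofs. A self-embedding of the link comes from an endomorphism $\phi$ of $\widehat{\cO_{X,0}}$ (Section~\ref{sec:prelim}). By Fitting's lemma, the iterates of $\phi$ send some nonzero function arbitrarily deep into the maximal ideal. As an open immersion preserves value groups, any given divisorial valuation is eventually missed by the nested copies of the link. In Section~\ref{sec:upper} we apply this to the exceptional divisors of a resolution. The closest earlier result is that the eigenvaluation of a non-invertible surface germ of degree one is not divisorial \cite{Rug}.

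That the singularities of Theorem~\ref{thmB} are not sandwiched follows from Abhyankar's theorem that exceptional divisors over a smooth variety are ruled \cite{Abh}. The lower bound on $s(X,0)$ is harder. An embedding of links is given by formal power series, so it is neither proper nor algebraic, and a divisor that it contracts can have Zariski dense image. Section~\ref{sec:lemmas} contains two lemmas that remain valid for such maps. In Section~\ref{sec:cones} we use them to show that a family of cones with $s(X,0)<d-2$ comes from a pencil on a ruled variety. Families that do not arise in this way are constructed in Section~\ref{sec:examples}.

\section{Preliminaries on non-archimedean links}\label{sec:prelim}

In this section we define the sandwich dimension and prove the first part of Theorem~\ref{thmA}. We write $R=\widehat{\cO_{X,0}}$, a normal domain, and denote its maximal ideal by $\fm$. All homomorphisms and isomorphisms are over $k$, and we shrink $X$ around $0$ when needed.

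\subsection{Points and centers}
We refer to \cite{Fan} and \cite[\S2]{FFR} for the construction of links. A link carries a sheaf of analytic functions and a subsheaf $\cO^\circ$ of functions bounded by $1$. Isomorphisms respect both sheaves, and therefore respect the complete valued residue fields $\sH(x)$.

For $0\ne g\in\fm$, let $V(g)$ be the hypersurface of the semi-valuations that are infinite on $g$. Divisorial valuations are dense in $\NL(X,0)$. They extend to valuations of $R$, so they lie in no hypersurface.

Let $\pi\colon X'\to X$ be a proper birational morphism that is an isomorphism outside $\{g=0\}$, and let $Z\subset\pi^{-1}(0)$ be closed. The valuative criterion of properness and the anticontinuity of the center map $\mathrm c_{X'}$ give an isomorphism of open subspaces
\begin{equation}\label{eq:tube}
\big\{x\in\NL(X,0)\setminus V(g)\ \big|\ \mathrm c_{X'}(x)\in Z\big\}\ \cong\ \NL(X',Z)\setminus V(g).
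\end{equation}

\subsection{Embeddings}
\begin{lem}\label{lem:ext}
Every isomorphism $f$ from $\NL(X,0)\setminus V(g)$ onto an open subspace of the link of a normal singularity $(X',0')$ is induced by an injective local homomorphism $\phi\colon\widehat{\cO_{X',0'}}\to R$.
\end{lem}

\begin{proof}
The space $\NL(X,0)\setminus V(g)$ is the generic fiber of $\Spf R$ over $k[[g]]$, see \cite[\S2.5]{FFR}. Since $R$ is normal and flat over $k[[g]]$, the functions bounded by $1$ on this generic fiber are exactly the elements of $R$ \cite[Theorem 7.4.1]{dJ}. Pulling back bounded functions therefore defines $\phi$. As $f$ respects valued residue fields, $f(x)=x\circ\phi$ for every $x$, and the map $\sH(f(x))\to\sH(x)$ is the one given by $\phi$. So $\phi$ is local and induces $f$. It is injective because hypersurfaces have empty interior.
\end{proof}

Let $\widetilde X\to\Spec R$ be a proper birational morphism from a normal integral scheme that is an isomorphism outside $\{g=0\}$. Let $h\colon\widetilde X\to Y$ be a morphism to a variety of dimension $d$, sending the closed fiber into a closed subset $Z\subsetneq Y$. For $x\in\NL(X,0)\setminus V(g)$, the morphism $\Spec\sH(x)^\circ\to\Spec R$ lifts uniquely to $\widetilde X$. Composing with $h$ we get a semi-valuation on $Y$ centered in $Z$.

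\begin{defi}\label{def:s}
We call $h$ a \emph{meromorphic embedding} in $\NL(Y,Z)$ if, for some such $g$, it induces an isomorphism from $\NL(X,0)\setminus V(g)$ onto an open subspace of $\NL(Y,Z)$. The \emph{sandwich dimension} $s(X,0)$ is the infimum of $\dim Z$ over all meromorphic embeddings with $Y$ smooth.
\end{defi}

\begin{lem}\label{lem:inj}
Let $h$ be a meromorphic embedding, with $g$ as above, and let $\Omega$ be a complete non-archimedean extension of the trivially valued field $k$. Then $h$ is injective on the set of local homomorphisms $R\to\Omega^\circ$ that do not vanish on $g$.
\end{lem}

\begin{proof}
Two such homomorphisms with the same image in $Y(\Omega)$ define the same point $x$ of the link, hence two continuous embeddings $\sH(x)\to\Omega$. These agree on the residue field of the underlying point of the scheme $Y$. That field is dense in $\sH(h(x))=\sH(x)$.
\end{proof}

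\subsection{Proof of Theorem~\ref{thmA} (1)}
The closed fiber of $\widetilde X$ is connected, so when $\dim Z=0$ we may take $Z$ to be a point. The link of a smooth point is $\NL(\A^d_k,0)$. With Lemma~\ref{lem:ext}, this shows that $s(X,0)=0$ is equivalent to (iii). The implication (i)$\implies$(iii) follows from \eqref{eq:tube}.

We claim that every nonempty open subset $O$ of $\NL(X,0)$ contains an open copy of $\NL(\A^d_k,0)\setminus V(x_1)$. Pick a divisorial valuation $w\in O$. There are nonzero $a_1,\dots,a_l\in\cO_{X,0}$ such that $O$ contains every $x$ satisfying $x(a_i)/x(\fm)=w(a_i)/w(\fm)$ for all $i$. Choose a normal proper model $X'$ on which $\fm$ is invertible and $w$ is given by a prime divisor $P$, and choose $g$ as in \eqref{eq:tube}. At a general closed point $p\in P$, both $X'$ and $P$ are smooth, and $\fm$, $g$ and the $a_i$ define multiples of $P$. Then \eqref{eq:tube} with $Z=\{p\}$ gives the required subset of $O$.

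The claim gives (iv)$\implies$(iii). Conversely, suppose that $\NL(X,0)\setminus V(g)$ embeds in $\NL(\A^d_k,0)$ through a homomorphism $\phi$. The claim then gives (iv), with $T=V(g\,\phi(x_1))$. The link is Hausdorff and has more than one point, so (iv) implies ($\dagger$).

Finally, consider a Kato datum. Formula \eqref{eq:tube} with $Z=\{p\}$ gives an open subset of $\NL(X,0)$ isomorphic to the complement of a hypersurface. By Zariski's main theorem, $\pi^{-1}(0)$ contains a closed point $q\ne p$. Taking $Z=\{q\}$ gives a nonempty open subset disjoint from the first one. Hence ($\dagger$) holds. \qed

\section{Self-similar links lie over subvarieties of codimension two}\label{sec:upper}

In this section we prove Theorem~\ref{thmA} (2) and Theorem~\ref{thmC}.

\subsection{A function attracted to zero}
We use the following standard consequence of the Fitting decomposition; the same tool appears for example in \cite{Le}.

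\begin{lem}\label{lem:fitting}
Let $\phi$ be a local endomorphism of $R$ that is not surjective. Then there is a nonzero $a\in\fm$ such that $\phi^n(a)\to0$ in the $\fm$-adic topology.
\end{lem}

\begin{proof}
Write $\fm/\fm^{j+1}=N_j\oplus G_j$, where $\phi$ is nilpotent on $N_j$ and bijective on $G_j$. The projections respect these decompositions, so $N_{j+1}\to N_j$ is surjective. If $N_1$ were zero, $\phi$ would be surjective by completeness. Any nonzero element of $\varprojlim N_j$ has the required property.
\end{proof}

\subsection{The implication $(\dagger)\implies s(X,0)\le d-2$}\label{ssec:upper}
Let $f$ be an isomorphism from $\NL(X,0)\setminus V(g)$ onto an open subset that is not dense, and let $\phi$ be given by Lemma~\ref{lem:ext}. If $\phi$ were an automorphism, the image of $f$ would be the dense set $\NL(X,0)\setminus V(\phi^{-1}(g))$. So Lemma~\ref{lem:fitting} provides an element $a$.

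Let $\mu\colon Y\to X$ be a resolution, which is an isomorphism outside $\{g'=0\}$ for some nonzero $g'$ vanishing at $0$. Let $P_1,\dots,P_l$ be the prime divisors of $Y$ contained in $\mu^{-1}(0)$. Let $v_1,\dots,v_l$ be the corresponding valuations of $R$, with value group $\Z$. Choose $N$ and then $n$ such that
\begin{equation}\label{eq:choice}
N>v_i(a)\ \text{ for all } i,\qquad \phi^n(a)\in\fm^N.
\end{equation}

Consider the morphism $\Spec R\to X$ defined by $\phi^n$. It is dominant because $\phi$ is injective. Let $\widetilde X$ be the normalization of the main component of $\Spec R\times_XY$, and let $h\colon\widetilde X\to Y$ be the projection. The image $Z$ of the closed fiber of $\widetilde X$ is a closed subset of $\mu^{-1}(0)$. Set
\[
g_n=g\,\phi(g)\cdots\phi^{n-1}(g)\,\phi^n(g').
\]
The iterate $f^n$ maps $\NL(X,0)\setminus V(g_n)$ isomorphically onto an open subset of $\NL(X,0)\setminus V(g')$, all of whose points have their center on $Y$ in $Z$. By \eqref{eq:tube}, $h$ is a meromorphic embedding in $\NL(Y,Z)$.

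Suppose that $\dim Z\ge d-1$. Then $Z$ contains some $P_i$. Let $\xi$ be a point of the closed fiber of $\widetilde X$ above the generic point of $P_i$. Its residue field has transcendence degree at least $d-1$ over $k$. By the dimension inequality and normality, $\cO_{\widetilde X,\xi}$ is a discrete valuation ring. Let $w$ be its valuation, with value group $\Z$.

We have $w(\fm)\ge1$ and $w\circ\phi^n=e\,v_i$ for some integer $e\ge1$. Since $w\notin V(g_n)$, the map $f^n$ is a local isomorphism at $w$. Thus $\phi^n$ induces an isomorphism $\sH(v_i)\cong\sH(w)$, and comparing value groups gives $e=1$. But then
\[
v_i(a)=w(\phi^n(a))\ge N,
\]
which contradicts \eqref{eq:choice}. So $\dim Z\le d-2$. \qed

\begin{rmk}\label{rmk:ruled}
If $s(X,0)\le d-2$, then every divisor over $X$ with center $0$ is ruled. Indeed, an embedding preserves residue fields, so it sends the corresponding valuation to a divisorial valuation of $Y$. The center of the latter has codimension at least two, and Abhyankar's theorem applies. For a self-similar link, this generalizes the rationality of the exceptional curves of a sandwiched surface singularity.
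\end{rmk}

\subsection{Proof of Theorem~\ref{thmC}}
Let $\phi$ be the endomorphism of $R$ given by the Kato datum. By hypothesis $\phi(\fm)R=tR$ for some $t\in\fm$, and $\phi$ is not nilpotent on $\fm/\fm^2$. Write $\phi(t)=ut$. If $u$ were in $\fm$, we would have $\phi^2(\fm)\subset\fm^2$. So $u$ is a unit.

As the singularity is isolated, it has a resolution $Y$ which is the blowup of an $\fm$-primary ideal $\fa$. Write $\phi^n(\fa)R=t^{c_n}\mathfrak b_n$, with $\mathfrak b_n$ an ideal and $c_n$ maximal. If $\mathfrak b_n\ne R$, then $\phi(\mathfrak b_n)\subset tR$, so $c_{n+1}>c_n$. On the other hand, $\fa R$ contains some power $t^N$, and then so does $\phi^n(\fa)R$. Hence $c_n\le N$ for all $n$.

It follows that $\phi^n(\fa)R$ is principal for some $n$. For this $n$ the construction of \S\ref{ssec:upper} gives $\widetilde X=\Spec R$, and $Z$ is a point. \qed

\begin{rmk}
For other Kato data on isolated singularities, iteration alone does not improve the bound. Let $L$ be a very ample line bundle on an abelian variety $A$ of dimension $d-2$, let $0\ne\theta\in H^0(A,L)$, and let
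\[
X=\Spec\bigoplus_{i,j\ge0}H^0(A,L^{i+j})\,x^iy^j
\]
be the cone over $A\times\P^1$. The substitution $(x,y)\mapsto(\theta xy,\theta^2xy^2)$ is a non-invertible birational endomorphism preserving the rational projection to $A$. That projection is a morphism on every resolution. So the set $Z$ constructed in \S\ref{ssec:upper} surjects onto $A$, whatever the choice of $Y$ and $n$.
\end{rmk}

\section{Divisors contracted by injective maps}\label{sec:lemmas}

All fields in this section have characteristic zero. The first lemma is the classical argument of Zariski and Abhyankar, which consists in blowing up the center of a valuation repeatedly. A Jacobian replaces the usual finiteness assumptions.

\begin{lem}\label{lem:jac}
Let $Y$ be a smooth variety of dimension $n$ over an algebraically closed field $k'$. Let $\cO$ be a discrete valuation ring containing $k'$, and let $h\colon\Spec\cO\to Y$ be a morphism. Call the image of the closed point the center of $h$, and let $y_1,\dots,y_n$ be \'etale coordinates there. Assume that there are $k'$-derivations $\partial_1,\dots,\partial_n$ of $\cO$ such that
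\[
J=\det(\partial_i\,h^*y_j)\ne0.
\]
If the center has codimension at least two, then $h$ lifts to a smooth variety $Y'$, birational over $Y$, on which its center is the generic point of a ruled divisor.
\end{lem}

\begin{proof}
Since $J\ne0$, the morphism $h$ is dominant. Shrink $Y$ so that the closure of the center is smooth, of codimension $c\ge2$, and blow it up. The morphism $h$ lifts, and its new center lies on the exceptional divisor, which is ruled. The Jacobian of the blowup vanishes to order $c-1$ along this divisor, so the valuation of $J$ drops by at least $c-1$. This valuation remains nonnegative. After finitely many steps, the center is therefore the generic point of the last exceptional divisor.
\end{proof}

Let $\Omega$ be an algebraically closed field, complete for a nontrivial non-archimedean absolute value. We use analytic manifolds over $\Omega$ in the elementary sense of \cite{Ser}. The implicit function theorem and the constant rank theorem hold for them.

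\begin{lem}\label{lem:overlap}
Let $h\colon N\to N'$ be an analytic map between manifolds of the same dimension, and let $P\subset N$ and $P'\subset N'$ be smooth hypersurfaces. Let $x_1,x_2\in P$. Assume that near each $x_i$ the divisor $h^*P'$ is a positive multiple of $P$ and the map $P\to P'$ is a local isomorphism. If $h$ is injective on $N\setminus P$ and $h(x_1)=h(x_2)$, then $x_1=x_2$.
\end{lem}

\begin{proof}
In suitable coordinates near $x_i$ the map is $(u,w)\mapsto(u,w^{e_i})$, and both hypersurfaces are given by the last coordinate. Since $\Omega$ is algebraically closed, this map is open. If $x_1\ne x_2$, two disjoint small neighborhoods of these points have images that share a point outside $P'$. This contradicts injectivity.
\end{proof}

\section{Cones of small sandwich dimension come from pencils}\label{sec:cones}

\subsection{Families of cones}\label{ssec:family}
Let $d\ge3$. Let $B$ be a smooth affine curve, with an \'etale coordinate $t$ vanishing at a single point $b$. Let $F\in\cO(B)[z_1,\dots,z_d]$ be a homogeneous polynomial of degree $\delta\ge2$ defining a smooth family of hypersurfaces $D\subset B\times\P^{d-1}$. Set
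\[
X=\{F=0\}\subset B\times\A^d,\qquad 0=(b,0),\qquad R=k[[t,z_1,\dots,z_d]]/(F).
\]
The singular locus of the hypersurface $X$ is $B\times\{0\}$. It has codimension $d-1\ge2$, so $X$ is normal. Its blowup $M\to X$ is a resolution, with exceptional divisor $D$.

Since $F(tz)=t^\delta F(z)$, the $t$-chart of the blowup of the \emph{point} $0$ is isomorphic to $X$. So $(X,0)$ always has a Kato datum, with endomorphism $(t,z)\mapsto(t,tz)$.

Put $K=k((t))$, and let $C=D\times_B\Spec K$. It is a smooth hypersurface of dimension $d-2$ over $K$. Consider the following condition.

\begin{enumerate}
\item[($*$)] There are a ruled $k$-variety $P$, a smooth projective morphism from $P$ to a smooth curve $S$, and an embedding $k(S)\subset K$ with dense image, such that $P\times_S\Spec K$ is birational to $C$ over $K$.
\end{enumerate}

\begin{prop}\label{prop:sand}
If $(X,0)$ is sandwiched, then $(*)$ holds.
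\end{prop}

\begin{proof}
Let $Y\to X_0$ be a proper birational morphism to a smooth variety, with $\widehat{\cO_{Y,y}}\cong R$. The formation of the reduced singular locus commutes with completion. So, near $y$, the singular locus of $Y$ is a smooth curve $S$ whose ideal generates $(z_1,\dots,z_d)$ in $R$. In particular $\widehat{\cO_{S,y}}=k[[t]]$.

Let $P\to S$ be the exceptional divisor of the blowup of $S$. Its base change to $k[[t]]$ is that of $D$, so $P\to S$ is smooth after shrinking $Y$. The image of $P$ in $X_0$ has dimension at most $1\le d-2$. Hence $P$ is ruled by Abhyankar's theorem.
\end{proof}

The rest of this section is devoted to the following stronger statement.

\begin{thm}\label{thm:pencil}
Assume that $k$ has characteristic zero and that $\delta\ge d$. If $s(X,0)<d-2$, then $(*)$ holds.
\end{thm}

The assumption $\delta\ge d$ ensures that $C$ has a nonzero regular form of top degree, and so is not uniruled.

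\subsection{Generic points of the exceptional divisor}
Fix a meromorphic embedding $h\colon\widetilde X\to Y$ in $\NL(Y,Z)$, with $Y$ smooth and $\dim Z<d-2$. We may assume that $\widetilde X$ dominates $M\times_X\Spec R$, and that $z_1$ divides $g$.

Let $\cO$ be the local ring of $M\times_X\Spec R$ at the generic point of its exceptional divisor. It is a discrete valuation ring with uniformizer $z_1$ and residue field $\kappa=K(C)$, and $h$ induces a morphism $\Spec\cO\to Y$.

The functions $z_1$, $t$ and $u_i=z_{i+1}/z_1$, for $1\le i\le d-2$, are \'etale coordinates on $M$ at the generic point of $D$. The dual vector fields act on $\cO$ by the chain rule. Let $\cD$ be the free $\cO$-module of rank $d$ that they span. The derivations $\partial_t$ and $\partial_{u_i}$ induce derivations of $\kappa$, which span a $\kappa$-vector space $\overline\cD$ of dimension $d-1$. The $\partial_{u_i}$ form a basis of $\operatorname{Der}_K(\kappa)$.

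Let $\Omega$ be a field as in Section~\ref{sec:lemmas}, containing $k$ with the trivial absolute value. We are free to enlarge it. The elements of $R$ are analytic functions on the open subset $M^\circ\subset M(\Omega)$ of the points whose image in $X$ specializes to $0$. By Lemma~\ref{lem:inj},
\begin{equation}\label{eq:inj}
h\colon M^\circ\setminus\{g=0\}\longrightarrow Y(\Omega)\quad\text{is injective.}
\end{equation}

For $\tau\in\Omega$ with $0<|\tau|<1$, evaluation at $\tau$ embeds $K$ in $\Omega$. We call a field embedding $\sigma\colon\kappa\to\Omega$ extending such an evaluation a \emph{generic point}. We regard it as a point of $D(\Omega)\cap M^\circ$. Every element of $\cO$ is analytic near a generic point, and the units of $\cO$ do not vanish there. Consequently, near such a point, $h$ is analytic and the zero set of $g$ is $D$.

By \eqref{eq:inj} and the constant rank theorem, the Jacobian $J\in\cO$ of $h$ with respect to $\cD$ is not zero.

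\subsection{Proof of Theorem~\ref{thm:pencil}}
For a subfield $L$ of $\kappa$ containing $k$, put
\[
m(L)=\trdeg_K(KL)\le d-2.
\]
Let $L_0\subset\kappa$ be the residue field of the center of $\Spec\cO\to Y$. If this center has codimension at most one, set $Y'=Y$. Otherwise, let $Y'$ be given by Lemma~\ref{lem:jac}. We still write $h$ and $J$ for the lift to $Y'$ and its Jacobian. Let $L\subset\kappa$ be the residue field of the center on $Y'$, and put $m=m(L)$. In both cases $\trdeg_kL\ge d-1$.

\medskip
\noindent{\bf Step 1.} We have $m(L_0)<d-2$.

\smallskip
The closure in $\widetilde X$ of the closed point of $\Spec\cO$ is proper over $k[[t]]$. Its image in $Y\times_k\Spec k[[t]]$ is integral, proper and flat over $k[[t]]$. The generic fiber of this image has dimension $m(L_0)$, and its special fiber is supported in $Z$. So $m(L_0)\le\dim Z$.

\medskip
\noindent{\bf Step 2.} The derivations in $\overline\cD$ that vanish on $L$ form a subspace of codimension $m+1$.

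\smallskip
The $K$-derivations that vanish on $L$ form a space of dimension $d-2-m$. It is therefore enough to exclude a derivation $\partial\in\overline\cD$ with $\partial t=1$ and $\partial L=0$. Such a derivation restricts to $d/dt$ on $K$.

Suppose that some $k$-linearly independent elements $l_i$ of $L$ satisfy a relation $\sum a_il_i=0$ with $a_i\in K$. Take a shortest such relation, with $a_1=1$. Applying $\partial$ gives a shorter one, so all the $a_i$ are constant, which is absurd. Hence $K$ and $L$ are linearly disjoint over $k$. This gives $m=\trdeg_kL\ge d-1$, a contradiction.

\medskip
\noindent{\bf Step 3.} We have $m=d-2$.

\smallskip
Suppose that $r=d-2-m$ is positive. We will slice $h$ so that it contracts a divisor to a point, and apply Lemma~\ref{lem:jac} a second time.

By Step 2 there are functions $y_1,\dots,y_{m+1}$ on $Y'$, regular at the center, whose residues define independent linear forms on $\overline\cD$. Complete them to \'etale coordinates $y_1,\dots,y_d$ at the center. Fix a generic point $\sigma$, and put $\tau=\sigma(t)$, $y=h(\sigma)\in Y'(\Omega)$ and $c_i=y_i(y)$. Let $H\subset Y'_\Omega$ be the smooth variety of dimension $r+1$ defined near $y$ by the equations $y_i=c_i$, for $i\le m+1$.

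Let $C_\tau$ be the base change of $C$ to $\Omega$ by evaluation at $\tau$. The rational map $C_\tau\dashrightarrow Y'_\Omega$ has an image of dimension $m$, and by generic smoothness its fiber is smooth at $\sigma$. Let $\Phi$ be the irreducible component of this fiber through $\sigma$. It has dimension $r$, and its generic point lies over the generic point of $C$.

Let $A$ be the completion of the local ring of $M_\Omega$ at the generic point of $\Phi$. It is regular of dimension $d-r=m+2$. Taylor expansion at $(t,z)=(\tau,0)$ maps $R$ to $A$. This map extends to a local homomorphism $\cO\to A$ compatible with the derivations in $\cD$. The elements
\[
z_1,\quad y_1-c_1,\quad\dots,\quad y_{m+1}-c_{m+1}
\]
lie in the maximal ideal of $A$ and have independent differentials, so they are a regular system of parameters. Hence
\[
\cO'=A/(y_1-c_1,\dots,y_{m+1}-c_{m+1})
\]
is a discrete valuation ring, with uniformizer $z_1$ and residue field $\Omega(\Phi)$. We obtain a morphism $\Spec\cO'\to H$ centered at the closed point $y$.

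The elements of $\cD$ that kill $y_1,\dots,y_{m+1}$ form a direct summand $\cD'$ of rank $r+1$, and they act on $\cO'$. The Jacobian of $y_{m+2},\dots,y_d$ with respect to a basis of $\cD'$ equals $J$ up to a unit of $\cO$. It is thus a unit times a power of $z_1$, and it is not zero in $\cO'$. As $\dim H\ge2$, Lemma~\ref{lem:jac} gives a smooth model $H'$ of $H$ and a ruled divisor $P'\subset H'$ with $\Omega(P')\subset\Omega(\Phi)$. Both fields have transcendence degree $r$ over $\Omega$.

We claim that they are equal. If not, over a larger field there are two distinct points $x_1,x_2$ of $\Phi$, both lying over its generic point, with the same image in $P'$. They are generic points in the sense of the previous subsection. Near them the equations $y_i=c_i$ define a submanifold $N$ of $M^\circ$ of dimension $r+1$, transverse to $D$. The intersection $N\cap D$ has dimension $r$ and contains $\Phi$, so it coincides with $\Phi$ near $x_1$ and $x_2$.

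Choose $\partial\in\cD'$ with $\partial z_1=1$; it is a vector field tangent to $N$. Let $a$ be a function on $H$ regular at $y$. Its pullback is analytic on $N$, and the restriction of $\partial^ja$ to $\Phi$ is the residue of $\partial^ja\in\cO'$. Suppose that $a$ has valuation $e$ in $\cO'$. By Taylor's formula, $a/z_1^e$ is then analytic near $x_i$. Its restriction to $\Phi$ is its residue in $\Omega(\Phi)$, which does not vanish at $x_i$.

Taking quotients of such functions, we see that $N\to H$ lifts analytically to $H'$ near $x_1$ and $x_2$, and that $P'$ pulls back to a positive multiple of $\Phi$. The map $\Phi\dashrightarrow P'$ is \'etale at these points. By \eqref{eq:inj}, the lift is injective outside $\Phi$. This contradicts Lemma~\ref{lem:overlap}, and the claim follows.

Thus $\Phi$ is ruled. After an extension of scalars, $C$ therefore contains a rational curve through a point lying over its generic point. This means that $C$ is uniruled, a contradiction.

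\medskip
\noindent{\bf Step 4.} The field $L$ is the function field of a ruled variety of dimension $d-1$, and
\begin{equation}\label{eq:sep}
\text{two generic points that agree on $L$ are equal.}
\end{equation}

By Steps 1 and 3 we have $L\ne L_0$. So $Y'$ was obtained from Lemma~\ref{lem:jac}, and the center is the generic point of a ruled divisor $P$. Near a generic point, $h^*P$ is a positive multiple of $D$. The map $D\to P$ has rank $m+1=d-1$ there, by Steps 2 and 3. Now \eqref{eq:sep} follows from \eqref{eq:inj} and Lemma~\ref{lem:overlap}.

\medskip
\noindent{\bf Step 5.} The images of the fibers of $D$ form a pencil on $P$.

\smallskip
The extension $KL\subset\kappa$ is finite by Step 3, and it is trivial by \eqref{eq:sep}. Replace $P$ by a projective model. Then $C$ maps birationally onto a geometrically integral subvariety $W\subset P_K$ of codimension one.

Consider the corresponding $K$-point of the Hilbert scheme of $P$. Let $S$ be a dense open subset of the closure of its image, over which the universal family $\cW\subset S\times P$ has geometrically integral fibers. Thus $k(S)\subset K$, and the variety $\cW$ dominates $P$. We claim that $\cW\to P$ is birational.

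If it is not, $\cW\times_P\cW$ has an irreducible component $\Gamma$, different from the diagonal, that dominates both factors and has dimension
\[
2\dim\cW-\dim P=2\dim S+d-3.
\]
Two distinct members of the family meet in dimension at most $d-3$. Hence $\Gamma$ dominates $S\times S$.

Take $\Omega$ containing $k[[\tau_1,\tau_2]]$ with its order valuation. The subfields $K_i=k((\tau_i))$ are linearly disjoint over $k$. The two embeddings $K\cong K_i\subset\Omega$ therefore define a point $(s_1,s_2)$ lying over the generic point of $S\times S$. After enlarging $\Omega$, choose $p\in P(\Omega)$ such that $(s_1,s_2,p)$ lies over the generic point of $\Gamma$, and such that $k(s_1,s_2,p)$ is algebraically independent from $K_1K_2$ over $k(s_1,s_2)$.

The field $k(s_1,s_2)$ is algebraically independent from $K_i$ over $k(s_i)$. By transitivity, so is $k(s_1,s_2,p)$. Since $\Gamma$ dominates both factors, we get
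\[
\trdeg_{K_i}K_i(p)=\trdeg_{k(s_i)}k(s_i,p)=d-2\qquad(i=1,2).
\]
So $p$ lies over the generic point of $W$ for each of the two embeddings of $K$. This gives two generic points $\sigma_i\colon\kappa=KL\to\Omega$ that agree on $L$ and satisfy $\sigma_i(t)=\tau_i$. They contradict \eqref{eq:sep}, which proves the claim.

It follows that $S$ is a curve, that $k(S)\subset L$, and that $\kappa=\Frac(K\otimes_{k(S)}L)$. The closure of $k(S)$ in $K$ has the form $k((u))$, and $K$ is a cyclic extension of it. A nontrivial automorphism $\theta$ of this extension would extend to $\kappa$ by the identity on $L$. Then $\sigma$ and $\sigma\circ\theta$ would contradict \eqref{eq:sep}. So $k(S)$ is dense in $K$.

Resolving the singularities of $\cW$ and shrinking $S$, we obtain $(*)$. \qed

\section{End of the proof of Theorem~\ref{thmB}: examples}\label{sec:examples}

\subsection{Hypersurfaces of degree $d+1$}\label{ssec:general}
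Let $k$ have any characteristic, and let $\mathcal A$ be the space of forms of degree $d+1$ in $d\ge3$ variables. By Rosenlicht's theorem \cite{Ros}, the transcendence degree of $k(\mathcal A)^{\GL_d}$ is the codimension of a general orbit. It is at least $\binom{2d}{d-1}-d^2\ge2$.

Choose two algebraically independent invariants $I_1$ and $I_2$. Let $\mathcal A^\circ$ be the invariant open set of nonsingular forms at which both are regular. The image of $(I_1,I_2)\colon\mathcal A^\circ\to\A^2$ contains a dense open set. Choose a plane curve $E$ of geometric genus one meeting this open set, and a smooth affine curve $B\subset\mathcal A^\circ$ dominating $E$. Pick a point $b\in B$. After shrinking $B$, the tautological form $F$ defines a singularity $(X,0)$ as in \S\ref{ssec:family}. It satisfies part (1) of Theorem~\ref{thmB}.

Suppose that $(*)$ holds. By adjunction, $C\subset\P^{d-1}_K$ is embedded by its complete canonical system. Regular forms of top degree are birational invariants of smooth projective varieties, and their formation commutes with extension of scalars. So the canonical image of the generic fiber of $P\to S$ is a hypersurface over $k(S)$, projectively equivalent to $C$ over $K$.

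It follows that $I_1(F)$ and $I_2(F)$ belong to $k(S)$. They generate $k(E)$, so $S$ is not rational by L\"uroth's theorem. The curves of a ruling of $P$ are then contracted by $P\to S$. Hence the generic fiber is ruled, and so is $C$. This is impossible, because $C$ has a nonzero regular form of top degree.

Thus $(*)$ fails. Proposition~\ref{prop:sand} gives part (2). In characteristic zero, Theorem~\ref{thm:pencil} gives $s(X,0)\ge d-2$, and Theorem~\ref{thmA} gives the opposite inequality. This completes the proof of Theorem~\ref{thmB}. \qed

\subsection{Cubic cones}
\begin{prop}\label{prop:cubic}
Assume that $k$ has characteristic zero. For $N\ge1$, let
\[
X_N=\{y^2z=x^3+t^Nxz^2+z^3\}\subset\A^4_k.
\]
Then $(X_N,0)$ has a Kato datum. It is sandwiched if $N\le4$. If $N\ge5$, then $s(X_N,0)=1$, and in particular it is not sandwiched.
\end{prop}

\begin{proof}
Near $t=0$ we are in the setting of \S\ref{ssec:family}, with $d=\delta=3$. The curve $C$ has invariant
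\[
j=\frac{6912\,t^{3N}}{4t^{3N}+27}.
\]
Suppose that $(*)$ holds. Then $j\in k(S)$. As $k(S)$ is dense in $K$, the function $j$ has a zero of order $3N$ on the smooth completion of $S$, so its degree is at least $3N$. Let $\overline P$ be the relatively minimal model of the genus one fibration $P\to S$. By Kodaira's classification of singular fibers, the number of poles of $j$ is at most the Euler number of $\overline P$. That number equals $12\chi(\cO_{\overline P})$, which is at most $12$ because $\overline P$ is ruled. So $N\le4$. For $N\ge5$, Theorems~\ref{thmA} and~\ref{thm:pencil} therefore give $s(X_N,0)=1$.

If $N\le4$, the equation $y^2=x^3+t^Nx+1$ defines a rational elliptic surface with a section. Every such surface comes from a pencil of plane cubics \cite{Mir}. Over $k[[t]]$, our family is thus isomorphic to a family $\{F_0+tF_1=0\}$, where $F_0$ and $F_1$ are cubic forms over $k$. Multiplication by $3$ is \'etale, so any two line bundles of degree three on this family differ by a translation. The two plane models are then projectively equivalent over $k[[t]]$, and
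\[
\widehat{\cO_{X_N,0}}\cong k[[t,x,y,z]]/(F_0+tF_1).
\]
This is a complete local ring of the normalized blowup of the ideal $(F_0,F_1)$ in $\A^3_k$.
\end{proof}

\begin{rmk}
For surfaces, being sandwiched can be read from the weighted dual graph of a resolution \cite{Spi,FFR}. The threefolds $X_N$ behave differently. In the resolution $M\to X_N$, the fiber over the origin is the same cubic curve for every $N$, with the same normal bundle $\cO\oplus\cO(-1)$. Yet only four of these singularities are sandwiched.
\end{rmk}

\begin{thebibliography}{FFR20}

\bibitem[Abh56]{Abh}
S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[dJ95]{dJ}
A.~J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

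\bibitem[Fan18]{Fan}
L.~Fantini, \emph{Normalized Berkovich spaces and surface singularities}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7815--7859.

\bibitem[FFR20]{FFR}
L.~Fantini, C.~Favre and M.~Ruggiero, \emph{Links of sandwiched surface singularities and self-similarity}, Manuscripta Math. \textbf{162} (2020), 23--65. Section numbers refer to the February 2018 version of arXiv:1802.08594.

\bibitem[GR21]{GR}
W.~Gignac and M.~Ruggiero, \emph{Local dynamics of non-invertible maps near normal surface singularities}, Mem. Amer. Math. Soc. \textbf{272} (2021).

\bibitem[Hir64]{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem[Le26]{Le}
V.~T. Le, \emph{Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling}, arXiv:2611.35828.

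\bibitem[Mir89]{Mir}
R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[Ros56]{Ros}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem[Rug25]{Rug}
M.~Ruggiero, \emph{Strict germs on normal surface singularities}, arXiv:2512.24699.

\bibitem[Ser92]{Ser}
J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem[Spi90]{Spi}
M.~Spivakovsky, \emph{Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. \textbf{131} (1990), 411--491.

\end{thebibliography}

\end{document}
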